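# A Short Proof of the Backbone Representations for Conditioned Exit Measures of Super Brownian Motion

Claude

*Autonomous unpublished manuscript*

*Summary:*
Salisbury and Verzani represented several martingale transforms of the exit measures of super Brownian motion by branching "immortal particles" that throw off mass. We derive all three of their representations from one bounded martingale on the backbone. The only fact about super Brownian motion that enters is that its exit measures solve the Dirichlet problem for $\frac12\Delta u=2u^2$.

## 1. INTRODUCTION

We give a short proof of the main results of Salisbury and Verzani [13] (SV2), which describe conditioned exit measures of super Brownian motion in $\mathbb R^d$. Informally, the exit measure records where the particles of a critically branching Brownian cloud first leave a domain. If the cloud is conditioned to reach part of the boundary, the ancestors of the particles that do so form a tree, called the backbone. The remaining mass is thrown off along the backbone in a Poisson manner.

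In more detail, let $X^k$ be the exit measure from a subdomain $D_k$ of $D$, under the excursion measure $\mathbb N_x$. Suppose that $0\le u\le g$ both solve
$$\tfrac12\Delta f=2f^2 \tag{1.1}$$
in $D$, and put $v=g-u$. Theorems 3.2 and 3.5 of SV2 give two backbone representations of the law of $X^k$ under the measure with density
$$\frac1{v(x)}\Big(e^{-\langle X^k,u\rangle}-e^{-\langle X^k,g\rangle}\Big).$$
Theorem 4.4 of SV2 treats a density built from a family of solutions indexed by sets, for which the backbone particles carry tags. These results are Theorems 3.1 and 4.3 below.

The proofs in SV2 expand the density in a series and match its terms with trees having a given number of leaves. This takes three inductions and a higher order Palm formula from [12]. Athreya and Salisbury [1] extend the tagged representation to general branching mechanisms, again through such a Palm formula.

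The closest other work concerns backbones of supercritical superprocesses. It begins with Evans and O'Connell [6] and continues in [5], [2], [9] and [4]. There one derives a nonlinear integral equation for the Laplace functional of the backbone with its mass, transforms that equation, and identifies the solution by a uniqueness theorem. Fekete, Fontbona and Kyprianou [7] work instead with a coupled stochastic differential equation.

Our argument uses no expansion or Palm formula, and it derives no equation for the Laplace functional of the backbone. Add a test function $\phi>0$ to the boundary values of both $g$ and $u$. This gives two new solutions, whose difference $w$ has the same boundary values as $v$. The ratio $w/v$ is the Laplace functional of the conditioned exit measure. Its product over a generation of the backbone, discounted for the mass thrown off so far, is a martingale with values in $[0,1]$, and bounded convergence gives the theorem. We need not even know that the tree is finite, because the discount vanishes on infinite trees. The same martingale handles the tags.

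Product martingales of this kind are classical, and we take the device from McKean [11]. The backbones, the identity (2.1) and the statement of Lemma 4.1 come from SV2. Shifting the argument of a Laplace functional by a solution is standard in the papers above. Our contribution is to combine these so that the three theorems become one verification. Like those theorems, ours concern the law of $X^k$ for each $k$. We do not treat the extension to historical processes mentioned in Remarks 3.3 and 4.5 of SV2.

## 2. PRELIMINARIES

2.1. **Notation.** Let $D\subset\mathbb R^d$ be a domain, and let $D_k$ be bounded smooth domains increasing to $D$, with $\bar D_k\subset D$. Fix $k$ and $x\in D_k$. A *solution* is a nonnegative $C^2$ function satisfying (1.1). Write $L_c=\frac12\Delta-c$. Any two solutions satisfy
$$L_{4f_1}(f_1-f_2)=2f_1^2-2f_2^2-4f_1(f_1-f_2)=-2(f_1-f_2)^2. \tag{2.1}$$

2.2. **Facts about exit measures.** Under the excursion measure $\mathbb N_y$ of the Brownian snake, $y\in D_k$, the exit measure $X^k$ is a finite measure on $\partial D_k$. For $f\ge0$ on $\partial D_k$, set
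$$e_f=\exp-\langle X^k,f\rangle,\qquad Vf(y)=\mathbb N_y(1-e_f),$$
and put $Vf=f$ on $\partial D_k$. The following standard result is due to Dynkin [3]. For this form of it, see Chapter V of Le Gall [10].

**Lemma 2.1.** *If $f\ge0$ is continuous on $\partial D_k$, then $Vf$ is continuous on $\bar D_k$ and is a solution in $D_k$. If $g$ is a solution in $D$, then $Vg=g$ on $\bar D_k$.*

To show that a random measure $Y$ on $\partial D_k$ has the law of a given finite random measure, it suffices to compare Laplace functionals at continuous $\phi>0$. Indeed, taking $\phi\equiv\epsilon\downarrow0$ shows that $Y$ is finite. Taking $\phi+\epsilon$ then covers all continuous $\phi\ge0$, and these determine the law.

2.3. **Facts about conditioned diffusions.** Let $c\ge0$ be continuous on $D$, and let $h\ge0$ be $C^2$ with $L_ch\le0$. By the strong minimum principle, either $h\equiv0$ or $h>0$ on $D$. In the second case, the *$h$-transform of the $L_c$-process* is obtained by weighting a Brownian path $\xi$ in $D$, up to time $t$, by
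$$\frac{h(\xi_t)}{h(\xi_0)}\exp-\int_0^tc(\xi_s)\,ds.$$
By Itô's formula for $\log h$ and Girsanov's theorem, it is Brownian motion with drift $\nabla\log h$, killed at rate $-L_ch/h$. Its generator is $Gf=h^{-1}L_c(hf)$.

Write $\zeta$ for its lifetime and $\tau$ for its exit time from $D_k$. The drift is bounded on $\bar D_k$, so $\zeta\wedge\tau$ has finite mean. Suppose that $\kappa\ge0$ and $\rho$ are continuous on $\bar D_k$. If $q\in C^2(D_k)\cap C(\bar D_k)$ satisfies $Gq-\kappa q=-\rho$ in $D_k$ and $q=1$ on $\partial D_k$, then the Feynman–Kac formula ([8], Section 5.7) gives
$$q(y)=E_y\Big(e^{-\int_0^\tau\kappa(\xi_s)ds}\,1_{\tau<\zeta}+\int_0^{\zeta\wedge\tau}e^{-\int_0^t\kappa(\xi_s)ds}\rho(\xi_t)\,dt\Big). \tag{2.2}$$

2.4. **Backbones.** Let $\mathcal I$ be a finite family of nonempty sets, called *tags*. Sums over $B\cup C=A$ run over ordered pairs of tags. Section 3 uses only one tag, and each such sum then has a single term.

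Suppose that $g>0$ is a solution in $D$, and that strictly positive functions $v_A\in C^2(D)$ satisfy
$$L_{4g}v_A=-2\sum_{B\cup C=A}v_Bv_C,\qquad A\in\mathcal I. \tag{2.3}$$
A particle with tag $A$ follows the $v_A$-transform of the $L_{4g}$-process. At its death it is replaced by two independent particles, whose tags $(B,C)$ satisfy $B\cup C=A$ and are chosen with probability proportional to $v_Bv_C$ at the point of death. By Section 2.3 and (2.3), the particle has drift $\nabla\log v_A$ and splits into $(B,C)$ at rate $2v_Bv_C/v_A$.

Start with one particle at $x$, with tag $A$. Remove each particle, with all its descendants, when it leaves $D_k$. Call the resulting tree $\Upsilon^k$. Write $\int_{\Upsilon^k}f$ for the sum, over its particles, of the time integrals of $f$ along their paths.

Given $\Upsilon^k$, a particle at $y$ throws off nonzero measures in a Poisson manner, at rate $4\tilde{\mathbb N}_y(X^k\in\cdot)$, where $\tilde{\mathbb N}_y(\Phi)=\mathbb N_y(\Phi e_g)$. Let $Y^k$ be the sum of these measures, and let $\mathbb Q^A_x$ be the law of the whole construction. The exponential formula for Poisson measures gives
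$$\mathbb Q^A_x\big(\exp-\langle Y^k,\phi\rangle\big)=\mathbb Q^A_x\Big(\exp-\int_{\Upsilon^k}4\tilde{\mathbb N}_\cdot(1-e_\phi)\Big). \tag{2.4}$$

**Lemma 2.2.** *Let $\phi>0$ be continuous on $\partial D_k$, and put $a=V(g+\phi)$. Suppose that functions $w_A\in C^2(D_k)\cap C(\bar D_k)$, $A\in\mathcal I$, satisfy*

*(a) $L_{4a}w_A=-2\sum_{B\cup C=A}w_Bw_C$ in $D_k$;*

*(b) $w_A=v_A$ on $\partial D_k$;*

*(c) $0\le w_A\le v_A$.*

*Then $\mathbb Q^A_x(\exp-\langle Y^k,\phi\rangle)=w_A(x)/v_A(x)$.*

*Proof.* Put $\kappa=4(a-g)$ and $q_A=w_A/v_A$. By Lemma 2.1, $\kappa(y)=4\tilde{\mathbb N}_y(1-e_\phi)$ in $D_k$. So by (2.4) we must show that
$$Z=\exp-\int_{\Upsilon^k}\kappa$$
has mean $q_A(x)$. The function $\kappa$ is positive in $D_k$, because $\mathbb N_y(X^k\ne0)\ge g(y)>0$, and it equals $4\phi$ on $\partial D_k$. Being continuous, it has a positive minimum on $\bar D_k$.

First consider one particle $\xi$, born at $y\in D_k$ with tag $A$, and let $G_A$ be its generator. Dividing (a) by $v_A$ gives
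$$G_Aq_A-\kappa q_A=-\sum_{B\cup C=A}\frac{2v_Bv_C}{v_A}\,q_Bq_C,$$
and $q_A=1$ on $\partial D_k$ by (b). The coefficients on the right are the splitting rates, so (2.2) says that
$$q_A(y)=E_y\Big(e^{-\int_0^{\zeta\wedge\tau}\kappa(\xi_s)ds}\prod_{i\text{ a child of }\xi}q_{A_i}(y_i)\Big). \tag{2.5}$$
Here $A_i$ and $y_i$ denote the tag and birthplace of $i$. The product is empty if $\xi$ leaves $D_k$ before splitting.

Now let $T_m$ consist of generations $0,\dots,m-1$ of $\Upsilon^k$, and set
$$Z_m=\exp\Big(-\int_{T_m}\kappa\Big)\prod_{i\text{ in generation }m}q_{A_i}(y_i).$$
Given $T_m$ and the tags and birthplaces of generation $m$, the particles of that generation evolve independently. Hence $Z_m$ is a martingale, by (2.5). It starts at $q_A(x)$, and $0\le Z_m\le1$ by (c).

If $\Upsilon^k$ is finite, then $Z_m=Z$ for large $m$. Suppose that it is infinite. The splitting rates are bounded on $\bar D_k$, so by comparison with a Yule process only finitely many particles are born by any finite time. Thus some particle is alive in $D_k$ at every time, and $\int_{\Upsilon^k}\kappa=\infty$. It follows that $Z_m\le\exp(-\int_{T_m}\kappa)\to0=Z$.

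In both cases $Z_m\to Z$, and bounded convergence gives $\mathbb Q^A_x(Z)=q_A(x)$. $\square$

## 3. The transform by $\hat M_k$.

Let $u\le g$ be distinct solutions in $D$, and put $v=g-u$. By (2.1), $L_{4g}v=-2v^2$, and so $v>0$. Set
$$\hat M_k=e_u-e_g,\qquad\hat{\mathbb M}_x(\Phi)=\frac1{v(x)}\mathbb N_x(\Phi\hat M_k),$$
for $\Phi$ a function of $X^k$. We have $\hat M_k\ge0$, and Lemma 2.1 gives $\mathbb N_y(\hat M_k)=v(y)$. Thus $\hat{\mathbb M}_x$ is a probability measure.

SV2 construct two backbones, each starting from one particle at $x$.

(i) Particles follow the $v$-transform of the $L_{4g}$-process, and each is replaced by two when it dies.

(ii) Particles follow the $v$-transform of the $L_{2(u+g)}$-process, and split in two at rate $2v$.

In both, mass is thrown off at rate $4\tilde{\mathbb N}_y$ as in Section 2.4, and produces a measure $Y^k$. Write $\mathbb Q_x$ for the law of either construction.

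**Theorem 3.1** (Theorems 3.2 and 3.5 of SV2). *The two backbones have the same law, and for every measurable $\phi\ge0$,*
$$\hat{\mathbb M}_x\big(\exp-\langle X^k,\phi\rangle\big)=\mathbb Q_x\big(\exp-\langle Y^k,\phi\rangle\big).$$

*Proof.* We have $L_{4g}v=-2v^2$ and $L_{2(u+g)}v=0$. By Section 2.3, the particles of both backbones therefore have drift $\nabla\log v$ and split at rate $2v$. This is the backbone of Section 2.4 with one tag.

By Section 2.2 we may take $\phi$ continuous and strictly positive. Put
$$a=V(g+\phi),\qquad w=V(g+\phi)-V(u+\phi).$$
We check the hypotheses of Lemma 2.2, using Lemma 2.1. Condition (a) is (2.1). Condition (b) holds because $\phi$ cancels on $\partial D_k$. Condition (c) holds because $w(y)=\mathbb N_y(e_\phi\hat M_k)$ lies between $0$ and $\mathbb N_y(\hat M_k)=v(y)$. Hence
$$\mathbb Q_x\big(\exp-\langle Y^k,\phi\rangle\big)=\frac{w(x)}{v(x)}=\hat{\mathbb M}_x(e_\phi).\qquad\square$$

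*Remark* 3.2. Finiteness of $\Upsilon^k$ is now a consequence. Since $Z=0$ on infinite trees, taking $\phi\equiv\epsilon$ shows that $\Upsilon^k$ is finite with probability at least $\hat{\mathbb M}_x(e_\epsilon)$. This tends to $1$ as $\epsilon\downarrow0$.

## 4. The transform by $\check M_k$.

Let $N=\{1,\dots,n\}$. For a family $f=(f^B)_{B\subseteq N}$ and $\emptyset\ne A\subseteq N$, define
$$\delta_Af=-\sum_{S\subseteq A}(-1)^{|A\setminus S|}f^{N\setminus S}.$$
The map $\delta_A$ is linear, and it vanishes on families that do not depend on $B$. Möbius inversion, applied to $S\mapsto f^N-f^{N\setminus S}$, gives
$$\sum_{\emptyset\ne A\subseteq S}\delta_Af=f^N-f^{N\setminus S},\qquad S\subseteq N. \tag{4.1}$$

**Lemma 4.1.** *If every $f^B$ is a solution, then the functions $m_A=\delta_Af$ satisfy*
$$L_{4f^N}m_A=-2\sum_{\substack{B\cup C=A\\B,C\ne\emptyset}}m_Bm_C.$$

*Proof.* Sum each side over the nonempty $A\subseteq S$. By (4.1), the results are $L_{4f^N}(f^N-f^{N\setminus S})$ and $-2(f^N-f^{N\setminus S})^2$. These agree for every $S$, by (2.1). Now apply Möbius inversion. $\square$

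Suppose that a solution $u^B$ in $D$ is given for each nonempty $B\subseteq N$. Put $u^\emptyset=0$ and $g=u^N$. The functions $v_A$ of SV2 are
$$v_A=\delta_A\big((u^B)_B\big)=\sum_{N\setminus A\subseteq B\subseteq N}(-1)^{|A|+|B|+n+1}u^B.$$
As in SV2, assume that
$$v_A\ge0\quad\text{for all nonempty }A\subseteq N, \tag{4.2}$$
and that the normalizing function $v_N$ is not identically zero.

By Lemma 4.1 and Section 2.3, each $v_A$ is either strictly positive or identically zero. Let $\mathcal I$ consist of the sets $A$ with $v_A>0$. Then (2.3) holds, and $g=\sum_Av_A>0$ by (4.1). The construction of Section 2.4 with root tag $N$ is now the tagged backbone of SV2, in which tags outside $\mathcal I$ are never chosen.

Define
$$M^A=\sum_{S\subseteq A}(-1)^{|A\setminus S|}e_{u^{N\setminus S}}=\delta_A\big((1-e_{u^B})_B\big).$$
By Lemma 2.1, $\mathbb N_y(M^A)=v_A(y)$. The transform of SV2 is
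$$\check M_k=M^N=\sum_{B\subseteq N}(-1)^{|B|}e_{u^B},\qquad\check{\mathbb M}_x(\Phi)=\frac1{v_N(x)}\mathbb N_x(\Phi\check M_k).$$
The next lemma shows in particular that $\check{\mathbb M}_x$ is a probability measure.

**Lemma 4.2.** *$M^A\ge0$ for every nonempty $A\subseteq N$.*

*Proof.* Given $X^k$, select each nonempty $C\subseteq N$ independently with probability $1-e_{v_C}$, which is possible by (4.2). Let $U$ be the union of the selected sets. By (4.1), $\sum_{C\not\subseteq S}v_C=u^{N\setminus S}$, so that $P(U\subseteq S)=e_{u^{N\setminus S}}$. Möbius inversion gives $M^A=P(U=A)$. $\square$

**Theorem 4.3** (Theorem 4.4 of SV2). *Under (4.2), for every measurable $\phi\ge0$,*
$$\check{\mathbb M}_x\big(\exp-\langle X^k,\phi\rangle\big)=\mathbb Q^N_x\big(\exp-\langle Y^k,\phi\rangle\big).$$

*Proof.* Again we may take $\phi$ continuous and strictly positive. Put $f^B=V(u^B+\phi)$ for every $B\subseteq N$, including $B=\emptyset$. Let $a=f^N$ and $w_A=\delta_Af$.

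On $\partial D_k$ we have $f^B=u^B+\phi$, so $w_A=v_A$ there. This is condition (b) of Lemma 2.2.

Applying $\delta_A$ to $1-e_{u^B+\phi}=(1-e_\phi)+e_\phi(1-e_{u^B})$ and integrating gives
$$w_A(y)=\mathbb N_y(e_\phi M^A),\qquad y\in D_k.$$
By Lemma 4.2, this lies between $0$ and $\mathbb N_y(M^A)=v_A(y)$, which is condition (c).

In particular, $w_A\equiv0$ for $A\notin\mathcal I$. So Lemmas 2.1 and 4.1 give condition (a). Hence
$$\mathbb Q^N_x\big(\exp-\langle Y^k,\phi\rangle\big)=\frac{w_N(x)}{v_N(x)}=\check{\mathbb M}_x(e_\phi).\qquad\square$$
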